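# Escape basins without the Wada property in a Hamiltonian system with four exit channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study escapes from the potential $V=\frac12(x^2+y^2)-x^2y^2$ at energies $h=\frac14+\eta$ just above the escape energy. Numerical work has suggested that its four basins of escape have the Wada property, and that their fractal boundary fills the phase space as $\eta\to0$. We prove that both statements are false for all sufficiently small $\eta>0$. Invariant tori around the two diagonals separate adjacent channels. Opposite basins share a fractal boundary, the two resulting boundaries are disjoint, and no point lies on the boundary of three basins. The fraction of the well that escapes is of exact order $\eta\ln(1/\eta)$. The relevant return map does not become integrable as $\eta\to0$, so we construct the tori by a KAM argument with explicit constants that can be checked by hand.

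## 1. Introduction

In an open Hamiltonian system, the initial conditions that leave through a given channel form a basin of escape. Three or more basins have the Wada property if they all have the same boundary [1]. This property has been found numerically in the Hénon–Heiles system [2,3], and it is often regarded as typical of systems with at least three exits. It is also expected that unpredictability becomes total as the exits shrink [4].

The oscillator with perturbation $-x^2y^2$ is a standard model with four exits (e.g., [5,6]). Zotos [7] mapped its basins numerically. He concluded that they have the Wada property, and that the phase space becomes totally fractal as the energy decreases to the escape energy. Rigorous work near such thresholds has mainly established homoclinic and heteroclinic orbits and the resulting chaos (e.g., [8,9]). It does not decide whether all four channels of this system communicate.

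Our starting point is the return map near a saddle-center loop, due to Lerman [10] and to Mielke, Holmes and O'Reilly [11]. Grotta Ragazzo related this map to one-dimensional scattering [12]. He also discovered the confinement mechanism used here: if the reflection is sufficiently weak, the map has invariant curves and the loop is stable [13]. Addas-Zanata and Grotta Ragazzo [14] gave the approximate, numerically supported stability criterion $\gamma(\alpha-\alpha^{-1})<1/\sqrt2$. In their notation our system has $\gamma=1$ and $\alpha-\alpha^{-1}\approx0.238$. These are fixed numbers, so the perturbative theorem does not settle this case.

This paper has two goals: (i) to prove that invariant curves exist at exactly these parameter values, and (ii) to deduce which basins share a boundary and how large the escaping set is. No orbit is integrated numerically.

Section 2 describes the system and its return map. Section 3 contains the quantitative KAM lemma. The main theorem is stated and proved in Section 4, and Section 5 discusses its consequences.

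## 2. Properties of the Hamiltonian system

### 2.1 Channels and basins

The Hamiltonian is
$$H=\tfrac12(\dot x^2+\dot y^2+x^2+y^2)-x^2y^2=\tfrac14+\eta ,$$
where $\eta>0$ is small. All sets are taken inside this energy surface. Put $u=(x+y)/\sqrt2$ and $v=(x-y)/\sqrt2$, so that $2xy=u^2-v^2$. Then
$$\ddot u=u(2xy-1),\qquad \ddot v=-v(1+2xy). \tag{2.1}$$
The energy relation has the two equivalent forms
$$(1+2xy)^2=4(u^2-\eta)+2(\dot u^2+\dot v^2), \tag{2.2}$$
$$\dot u^2+\dot v^2=2\eta+\tfrac12(1-u^2)^2-v^2(1+u^2)+\tfrac12v^4. \tag{2.3}$$
The saddles are $(u,v)=(\pm1,0)$ and $(0,\pm1)$.

The *well* is the set $\{|u|\le1,\ |v|\le1\}$. Its complement consists of four *channels* $C_1,\dots,C_4$, which we number by the quadrants of the $(x,y)$ plane. The boundary of $C_1=\{u>1,\ xy>0\}$ is the *neck* $\{u=1,\ xy>0\}$. By (2.3), the neck lies within $O(\sqrt\eta)$ of the saddle.

The basin $B_i$ is the set of points whose forward orbit tends to infinity in $C_i$. In the open set
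$$O_1=\{u>\sqrt{1+\eta},\ \dot u>0,\ xy>0\},$$
equation (2.2) gives $2xy>1$, and hence $\ddot u>0$. Thus $O_1$ is forward invariant, and $B_1$ consists exactly of the orbits that enter $O_1$. By symmetry, the four basins are open, invariant and pairwise disjoint.

### 2.2 The return map along a diagonal

At $\eta=0$, the orbits $u=\pm\tanh(t/\sqrt2)$, $v=0$ form a heteroclinic cycle between the saddles $(\pm1,0)$. Each saddle has eigenvalues $\pm\sqrt2$ and $\pm i\sqrt2$.

By the Moser–Rüssmann theorem [15,16], there are analytic symplectic coordinates $(X,Y,z)\in\mathbb R^2\times\mathbb C$ near $(1,0)$ in which $H$ depends only on $I_1=XY$ and $I_2=|z|^2/2$:
$$H=\tfrac14+\sqrt2\,(I_2-I_1)+O(I_1^2+I_2^2).$$
The flow is $\dot X=\Lambda X$, $\dot Y=-\Lambda Y$, $\dot z=i\Omega z$, where $\Lambda$ and $\Omega$ equal $\sqrt2+O(|I_1|+I_2)$. To first order, $z=2^{-1/4}(\dot v+i\sqrt2\,v)$. We let the positive $X$ and $Y$ axes point into the well.

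Fix a small box $|X|,|Y|\le d$, $|z|\le d'$, with $d'\ll d$. Use its mirror image under $(u,\dot u)\mapsto(-u,-\dot u)$ at the opposite saddle.

On the energy surface, $I_1$ is an increasing function of $|z|$. It vanishes at a radius $r_\eta\asymp\sqrt\eta$. The Lyapunov orbit $L_1$ is $\{X=Y=0\}$, and $L_2,L_3,L_4$ are its symmetric images. The faces $\Sigma^{\rm in}=\{Y=d\}$ and $\Sigma^{\rm out}=\{X=d\}$ are parametrized by $z$, with the standard area form.

An orbit through a point of $\Sigma^{\rm in}$ with small $|z|$ has one of three fates.

* If $|z|<r_\eta$, it leaves the box through $X=-d$. It is then close to the outer unstable branch of the saddle, so it lies in $O_1$.
* If $|z|=r_\eta$, it tends to $L_1$.
* If $|z|>r_\eta$, it reaches $\Sigma^{\rm out}$ at the point $\mathcal R(z)=z\exp\big(i\frac\Omega\Lambda\ln\frac{d^2}{I_1}\big)$.

The flow along the diagonal defines an area-preserving embedding $\mathcal G$ of a fixed disc in $\Sigma^{\rm out}$ into the incoming face of the opposite box. It is analytic in $(z,\eta)$, and $\mathcal G(z)=Az+O(|z|^2+\eta)$, where $Az=A_1z+A_2\bar z$ and $|A_1|^2-|A_2|^2=1$.

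To find $|A_2|$, consider variations along the heteroclinic orbit that are tangent to the energy surface, modulo the flow direction. In the coordinates $(\delta v,\delta\dot v)$ they obey
$$\delta\ddot v+\big(2-\operatorname{sech}^2(t/\sqrt2)\big)\delta v=0 .$$
Inside the boxes they obey $\delta\dot z=i\sqrt2\,\delta z$. As $t\to\pm\infty$, the relation between these coordinates tends to $\delta z=2^{-1/4}(\delta\dot v+i\sqrt2\,\delta v)$. Hence, up to rotations, $A$ is the transfer matrix of this equation, and $|A_2|^2$ is its ratio of reflection to transmission.

For $\psi''+(k^2-U_0\operatorname{sech}^2s)\psi=0$ with $U_0>\frac14$, that ratio is $\cosh^2\big(\pi\sqrt{U_0-1/4}\big)/\sinh^2\pi k$ [17, §25]. With $s=t/\sqrt2$ we have $k=U_0=2$, so
$$\kappa:=|A_2|=\frac{\cosh(\pi\sqrt7/2)}{\sinh2\pi}=0.119194\ldots \tag{2.4}$$

Identify the two boxes by the mirror symmetry and put $T_\eta=\mathcal R\circ\mathcal G$. Rescale $z=\rho\hat z$, with $\rho=e^{-\pi j}$ and $j\in\mathbb N$. On any compact annulus in $\hat z\neq0$, the rotation angle of $\mathcal R$ is
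$$2\pi j+c_*-\ln|\hat z|^2+O(\eta/\rho^2+j\rho^2),\qquad c_*=\ln(2d^2).$$
The same estimate holds for all derivatives in $\hat z$. Therefore, as $j\to\infty$ and $\eta/\rho^2\to0$, the rescaled map converges in $C^\infty$ on compact annuli to
$$T_*(z)=e^{i(c_*-\ln|Az|^2)}Az. \tag{2.5}$$

In the variables $\varphi=2\arg z$ and $J=2c_*-2\ln|z|^2$, this map reads
$$J_1=J+2\ln M'(\varphi),\qquad \varphi_1=M(\varphi)+J_1. \tag{2.6}$$
Here $M$ is the circle map induced by $A$, and $M'=|z|^2/|Az|^2$. It is the boundary map of an automorphism of the unit disc that sends $0$ to a point of modulus $\kappa/\sqrt{1+\kappa^2}$. Any two such automorphisms differ by rotations before and after. They therefore give the same map (2.6), up to shifts of $\varphi$ and $J$.

## 3. Analytical methods

Let $\omega=\pi(\sqrt5-1)$ and $\lambda=e^{i\omega}\approx-0.737369-0.675490\,i$. Write $f^\pm(\theta)=f(\theta\pm\omega)$, and write $\langle f\rangle$ for the mean of a $2\pi$-periodic function. We have
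$$|\lambda-1|>1.86,\qquad |\lambda^k-1|>2.65/|k|\quad(|k|\ge2). \tag{3.1}$$
The cases $|k|\le3$ are checked directly. For $k\ge4$, let $m$ be the integer nearest to $k\omega/2\pi$, and let $\nu$ be the distance between them. Then $1\le|k^2-km-m^2|\le\nu(\sqrt5k+\nu)$, which forces $\nu>0.44/k$. Hence $k|\lambda^k-1|>8\sin(0.11\pi)>2.7$.

For $f=\sum f_ke^{ik\theta}$, put $\|f\|_\sigma=\sum|f_k|\cosh k\sigma$. For real $f$ this equals $\sum|f_k|e^{k\sigma}$. On real functions the norm is therefore submultiplicative, and it bounds $|f|$ on the strip $|\operatorname{Im}\theta|\le\sigma$.

We use four elementary bounds for $t\ge0$, whose maxima are near $t=2,\ 1.9,\ 4$ and $0.9$:
$$\frac{t\cosh\frac32t}{\cosh2t}<0.74,\quad \frac{t\cosh t}{\cosh\frac32t}<0.75,\quad \frac{t^2\cosh t}{\cosh\frac32t}<2.17,\quad \frac{te^{0.03t}\cosh t}{\cosh2t}<0.44. \tag{3.2}$$
Let $f,\xi_0,\xi_1$ be real, with $\|\xi_0\|_\delta,\|\xi_1\|_\delta\le0.03\,\delta$. Expanding $f$ in its Fourier series and using the last bound gives
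$$\|f(\cdot+\xi_1)-f(\cdot+\xi_0)\|_\delta\le\frac{0.44}{\delta}\|f\|_{2\delta}\|\xi_1-\xi_0\|_\delta. \tag{3.3}$$

Consider a real-analytic generating function with $S(\theta+2\pi,\theta'+2\pi)=S(\theta,\theta')$ and with twist
$$W:=-\partial_1\partial_2S=\exp\big(\text{const}+\tfrac12(\theta-\theta')+\alpha(\theta)+\beta(\theta')\big),$$
where $\alpha$ and $\beta$ are real and periodic. Define $w(\theta)=W(\theta,\theta+\omega)$ and the *error*
$$E(\theta)=\partial_1S(\theta,\theta+\omega)+\partial_2S(\theta-\omega,\theta).$$
Periodicity gives $\langle E\rangle=0$. The following lemma is a quantitative version of the Lagrangian Newton method of Levi and Moser [18].

**Lemma 3.1.** *Suppose that*
$$\|E\|_{0.6}\le0.00459,\qquad\|\ln w\|_{0.6}\le0.245,\qquad\|\alpha\|_{0.6},\|\beta\|_{0.6}\le0.36 .$$
*Then there is a $C^\infty$ diffeomorphism $K$ of $\mathbb R$, with $K-\mathrm{id}$ periodic, such that $S(K(\theta),K(\theta'))$ has zero error.*

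*Proof.* **The correction.** Assume that $\delta\le0.3$, $\varepsilon\le0.17$, $\|E\|_{2\delta}\le\varepsilon\delta^3$, and that $\ln w,\alpha,\beta$ have $\|\cdot\|_{2\delta}\le\frac12$. Define functions $g,\zeta,\xi$ of mean zero by
$$g-g^-=E,\qquad \zeta=\frac{g-c}{w},\quad c=\frac{\langle g/w\rangle}{\langle1/w\rangle},\qquad \xi^+-\xi=\zeta .$$
By (3.1) and (3.2),
$$\|g\|_{3\delta/2}\le0.28\,\varepsilon\delta^2,\qquad \|g\|_\delta\le0.17\,\varepsilon\delta^2 .$$
The modes $k=\pm1$ satisfy these bounds because $1/1.86<0.17/\delta$.

The mean of $g$ with weight $w^{-t}$ vanishes at $t=0$, and its $t$-derivative is minus the covariance of $g$ and $\ln w$. Hence $|c|\le\sup|g|\,\sup|\ln w|\le0.085\,\varepsilon\delta^2$. It follows that
$$\|w\zeta\|_\delta\le0.255\,\varepsilon\delta^2,\qquad\|\zeta\|_\delta\le0.43\,\varepsilon\delta^2 .$$
Since $\zeta$ is the nonconstant part of $g/w-c(1/w-1)$, we also have
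$$\|\zeta\|_{3\delta/2}\le\big(0.28e^{1/2}+0.085(e^{1/2}-1)\big)\varepsilon\delta^2\le0.52\,\varepsilon\delta^2 .$$
Applying (3.1) and (3.2) again gives
$$\|\xi\|_\delta\le0.15\,\varepsilon\delta,\qquad\|\xi'\|_\delta\le0.43\,\varepsilon,\qquad\|\ln(1+\xi')\|_\delta\le0.45\,\varepsilon. \tag{3.4}$$

**The new data.** Let $\Phi=\mathrm{id}+\xi$ and $\tilde S(\theta,\theta')=S(\Phi(\theta),\Phi(\theta'))$. For $0\le t\le1$, define $Z_t$ and $Z_t^*$ by
$$we^{Z_t}=W(\Phi,\Phi+\omega+t\zeta),\qquad w^-e^{Z_t^*}=W(\Phi-\omega-t\zeta^-,\Phi).$$
The fundamental theorem of calculus and the identity $w\zeta-(w\zeta)^-=E$ give
$$\tilde E=\Phi'\Big[E\circ\Phi-E-w\zeta\int_0^1(e^{Z_t}-1)\,dt+(w\zeta)^-\int_0^1(e^{Z_t^*}-1)\,dt\Big].$$
Here
$$Z_t=\ln w\circ\Phi-\ln w+\beta(\Phi+\omega+t\zeta)-\beta(\Phi+\omega)-\tfrac12t\zeta ,$$
and $Z_t^*$ has the same form with $\alpha$ in place of $\beta$. The shifts $\xi+t\zeta$ and $\xi-t\zeta^-$ are convex combinations of translates of $\xi$, so (3.3) applies. It gives
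$$\|Z_t\|_\delta,\|Z_t^*\|_\delta\le0.033\,\varepsilon+\Big(\frac{0.22}{\delta}+\frac12\Big)0.43\,\varepsilon\delta^2\le(0.033+0.16\,\delta)\varepsilon<0.014 .$$
Consequently
$$\|\tilde E\|_\delta\le1.074\big[0.066\,\delta+0.51\cdot1.007\,(0.033+0.16\,\delta)\big]\varepsilon^2\delta^2\le\tilde\varepsilon\,(\delta/2)^3,$$
where $\tilde\varepsilon=(1.28+0.15/\delta)\,\varepsilon^2$. The other data become
$$\ln\tilde w=\ln w+Z_1+\ln\Phi'+(\ln\Phi')^+,$$
$$\tilde\alpha=\alpha\circ\Phi+\tfrac12\xi+\ln\Phi',\qquad\tilde\beta=\beta\circ\Phi-\tfrac12\xi+\ln\Phi'.$$
Thus $\|\ln\tilde w\|_\delta\le\|\ln w\|_{2\delta}+\varepsilon$. In the same way, the norms of $\alpha$ and $\beta$ increase by at most $0.51\,\varepsilon$.

**Iteration.** Take $\delta_n=0.3\cdot2^{-n}$, $\varepsilon_0=0.17$ and $\varepsilon_{n+1}=(1.28+0.15/\delta_n)\varepsilon_n^2$. Note that $\varepsilon_0\delta_0^3=0.00459$. By induction,
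$$\varepsilon_n\le0.17\cdot3^{-n},\qquad \varepsilon_{n+1}/\varepsilon_n\le0.31\,(2/3)^n .$$
So $\sum\varepsilon_n\le0.255$, and the three norms never exceed $\frac12$. Every step is therefore legitimate, and $\varepsilon_n$ decays faster than any geometric sequence.

By (3.4), the map $K_n=\Phi_0\circ\dots\circ\Phi_n$ is holomorphic on $|\operatorname{Im}\theta|<\delta_n$. There it satisfies $|K_n'|\le1.2$ and $|K_n-K_{n-1}|\le0.18\,\varepsilon_n\delta_n$. Cauchy's estimates give convergence in $C^\infty(\mathbb R)$. The limit $K$ has $K'\ge\prod(1-0.43\,\varepsilon_n)>0$, and its error vanishes. ∎

## 4. Results

**Theorem.** *There are constants $\eta_0,C>0$ such that the following hold for every $0<\eta<\eta_0$.*

**(a)** *The basins satisfy*
$$B_1\cup B_3\subset C_1\cup C_3\cup\{|v|+|\dot v|\le C\sqrt\eta\},$$
$$B_2\cup B_4\subset C_2\cup C_4\cup\{|u|+|\dot u|\le C\sqrt\eta\}.$$
*These two sets have disjoint closures. In particular, no point lies on the boundary of three basins.*

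**(b)** *We have $\partial B_1=\partial B_3=\overline{W^s(L_1)\cup W^s(L_3)}$, and likewise for $B_2$ and $B_4$. Both boundaries have Hausdorff dimension greater than $2$.*

**(c)** *The fraction of the well that escapes, in Liouville measure, lies between $C^{-1}\eta\ln(1/\eta)$ and $C\eta\ln(1/\eta)$.*

**(d)** *No orbit launched with $y=\dot x=0$, or with $x=\dot y=0$, escapes.*

### 4.1 An invariant curve of the limit map

**Proposition 4.1.** *The map (2.6), with $\kappa$ given by (2.4), has a $C^\infty$ invariant graph over $\varphi$. On this graph it is $C^\infty$-conjugate to the rotation by $\omega$.*

*Proof.* **The generating function.** Let $a=0.04563-ib$, where $b>0$ solves $2b=\kappa(1-|a|^2)$. Then $b=0.0592638$ to within $10^{-7}$, and $|a|<0.0748$. Define
$$p(\theta)=\theta-2\operatorname{Im}\ln(1-ae^{i\theta}),\qquad q(\theta)=\theta-2\operatorname{Im}\ln(1-\bar ae^{i\theta}).$$
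These lift the disc automorphisms $(Z-\bar a)/(1-aZ)$ and $(Z-a)/(1-\bar aZ)$. The automorphism given by $q\circ p^{-1}$ sends $0$ to a point of modulus $2b/|1-a^2|=\kappa/\sqrt{1+\kappa^2}$. We may therefore take $M=q\circ p^{-1}$.

For a lift $\Psi$ of a circle diffeomorphism, put $P=p\circ\Psi$, $Q=q\circ\Psi$ and
$$S(\theta,\theta')=4\exp\tfrac12\big(Q(\theta)-P(\theta')+\omega\big).$$
Its twist has the form required in Section 3. Its error is $E=-4\mu\sinh(D/4)$, where
$$D=P^+-P+Q^--Q-2\ln(Q'/P'),$$
$$\mu=\sqrt{P'Q'}\,\exp\tfrac14(Q+Q^--P-P^++2\omega).$$
If $D=0$, then (2.6) maps the curve $(\varphi,J)=(P,\,P-Q^-)$ to itself by $\theta\mapsto\theta+\omega$. Replacing $\Psi$ by $\Psi\circ K$ replaces $S$ by $S(K,K)$. So it suffices to verify the hypotheses of Lemma 3.1 for one choice of $\Psi$.

We take $\Psi=\theta+f$, where
$$f=\sum_{j=2}^4s_j\sin j\theta,\qquad(s_2,s_3,s_4)=(0.01925,\ 0.0033,\ 0.00021).$$
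All norms below have $\sigma=0.6$. We have $\|f\|<U:=0.0463$ and $\|f'\|<0.10515$. Hence $\|\ln\Psi'\|<0.1112$ and $\|\ln\Psi'-f'\|<0.006$.

**The residual $D$.** Since $f$ is odd, $e^{in\Psi}=\sum_kc_{nk}e^{ik\theta}$ has real coefficients. Put
$$F=\sum_{n\ge1}\frac{a^n}{n}e^{in\Psi}=\sum_kF_ke^{ik\theta},\qquad \check F=\sum_k\bar F_ke^{ik\theta}.$$
Then $P=\Psi+2\operatorname{Im}F$ and $\ln P'=\ln(1-|a|^2)+\ln\Psi'+2\operatorname{Re}F$. The same formulas hold for $Q$ with $\check F$. Substitution gives
$$D=f^+-2f+f^-+\sum_{n\ge1}\frac4n\sum_{k\in\mathbb Z}c_{nk}R_{n,k}\sin k\theta,\qquad R_{n,k}=\operatorname{Re}\big[a^n(\lambda^k-1+2i)\big].$$

Replace $e^{inf}$ by $1+inf$ for $n\le3$, by $1$ for $n=4$, and by $0$ for $n\ge5$. This gives the trigonometric polynomial
$$D_*=-\sum_{j=2}^4|\lambda^j-1|^2s_j\sin j\theta+\sum_{n=1}^4\frac4nR_{n,n}\sin n\theta+2\sum_{n=1}^3\sum_{j=2}^4\sum_\pm\pm s_jR_{n,n\pm j}\sin(n\pm j)\theta .$$
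Here $|\lambda^j-1|^2=1.825149,\ 0.783122,\ 3.969427$ for $j=2,3,4$. The required values of $10^6R_{n,k}$, to within one unit, are as follows.

| $n\backslash k$ | −3 | −2 | −1 | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|---|---|
| 1 | 147692 | 17850 | 79284 | −781 | | 53629 | 38288 | 143207 | | |
| 2 | | 6734 | 16955 | | 17510 | | 14597 | 13943 | 7395 | |
| 3 | | | 1104 | 885 | | 347 | | 471 | 654 | 1031 |
| 4 | | | | | | | 20 | | | |

The coefficients of $\sin\theta,\dots,\sin7\theta$ in $D_*$ are therefore bounded in modulus by
$$10^{-6}\,(12,\ 10,\ 8,\ 5,\ 172,\ 8,\ 1).$$
The corresponding weights $\cosh k\sigma$ are approximately $1.1855$, $1.8107$, $3.1075$, $5.5569$, $10.068$, $18.313$ and $33.351$. Hence $\|D_*\|<0.002$.

For the remainder, we have $|R_{n,k}|\le m_n$ for all $k$, where
$$m_1=0.148>|a|+|\operatorname{Re}(a(2i-1))|,\qquad m_n=3.24\cdot0.0748^n\quad(n\ge2).$$
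Also $\|e^{in\theta}f^l\|\le\cosh(n\sigma)U^l$. So the $n$-th term of $D-D_*$ has norm at most $\frac4nm_n\cosh(n\sigma)$ times the omitted part of the series for $e^{nU}$. For $n=1,2,3,4$, and for all $n\ge5$ together, these bounds are less than
$$10^{-5}\,(77,\ 30,\ 6,\ 12,\ 10).$$
We conclude that
$$\|D\|<0.00335. \tag{4.1}$$

**The remaining data.** The same expansion gives
$$\|F-ae^{i\theta}\|\le|a|\cosh\sigma\,(e^U-1)+\sum_{n\ge2}\frac{|a|^n}{n}\cosh(n\sigma)e^{nU}<0.0104 ,$$
and so $\|F\|<0.0991$. Substitution into the definitions of $\mu$ and $w$ gives
$$\ln\mu=\ln(1-|a|^2)+\ln\Psi'+\tfrac14(f^--f^+)+\sum_k\operatorname{Re}\big[(2+i+i\lambda^k)F_k\big]\cos k\theta,$$
$$\ln w=2\ln(1-|a|^2)+\ln\Psi'+(\ln\Psi')^++\tfrac12(f-f^+)+2\sum_k\operatorname{Re}\big[(2+i)e^{ik\omega/2}F_k\big]\cos k(\theta+\tfrac\omega2).$$

In $\ln\mu$, the terms linear in $f$ outside the sum are $\sum s_j(j-\frac12\sin j\omega)\cos j\theta$, with norm less than $0.0918$. Also $|\operatorname{Re}[(2+i+i\lambda)a]|\cosh\sigma<0.1632$. Since $1-|a|^2<1$,
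$$\|\mu\|\le\exp(0.0918+0.006+0.1632+3.24\cdot0.0104)<1.35 .$$
Together with (4.1), this gives $\|E\|<0.00453$.

In $\ln w$, the corresponding linear terms are $\sum s_j(2j\cos\frac{j\omega}2-\sin\frac{j\omega}2)\cos j(\theta+\frac\omega2)$, with norm less than $0.1394$. Also $2|\operatorname{Re}[(2+i)e^{i\omega/2}a]|\cosh\sigma<0.0319$. Hence
$$\|\ln w\|<0.0113+0.1394+0.012+0.0319+2\sqrt5\cdot0.0104<0.245 .$$

Finally, we may take
$$\alpha=\ln\Psi'+\tfrac12f+2\operatorname{Re}\check F+\operatorname{Im}\check F,\qquad \beta=\ln\Psi'-\tfrac12f+2\operatorname{Re}F-\operatorname{Im}F .$$
Both norms are at most $0.1112+0.0232+\sqrt5\cdot0.0991<0.36$. All the hypotheses of Lemma 3.1 hold. ∎

### 4.2 Separation of the channels

We first show that the curve persists, using Moser's small twist theorem [19] in the following form. Fix $\omega'$ and $b_0\ne0$. Suppose that the smooth map
$$(\theta,r)\mapsto(\theta+\omega'+\gamma b_0r+\gamma f_1,\ r+\gamma f_2),\qquad|r|\le1,\quad0<\gamma\le1,$$
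sends every closed curve encircling the annulus to a curve that meets it. If $f_1$ and $f_2$ are sufficiently small in a fixed $C^\ell$ norm, independently of $\gamma$, then the map has an invariant graph.

Proposition 4.1 gives an invariant curve of $T_*$ around the origin. Its rotation angle $\omega'\equiv\omega/2\pmod\pi$ is Diophantine. Choose smooth symplectic coordinates $(\theta,r)$ in which this curve is $r=0$, the dynamics on it is the rotation, and the lines of constant $\theta$ are rays. Then
$$T_*(\theta,r)=\big(\theta+\omega'+b_1(\theta)r+O(r^2),\ r+O(r^2)\big).$$
The function $b_1$ has no zero, by (2.5).

Solve $\chi(\theta+\omega')-\chi(\theta)=\langle b_1\rangle-b_1$, and conjugate by the time-one map of the Hamiltonian $\chi r^2/2$. This replaces $b_1$ by its nonzero mean. Area preservation then makes the second component $r+O(r^3)$.

Rescale $r$ by a sufficiently small fixed $\gamma$. Moser's theorem now applies to every map sufficiently $C^\infty$-close to $T_*$ that has the intersection property. The map $T_\eta$ has this property, because both $\mathcal G$ and $\mathcal R$ preserve the area enclosed by a curve around the origin.

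We obtain constants $c_0,c_1,c_2>0$ with the following property. If $j$ is large, $\rho=e^{-\pi j}$ and $\eta\le c_0\rho^2$, then $T_\eta$ has an invariant curve $\Gamma$ around the origin in $c_1\rho\le|z|\le c_2\rho$.

Decrease $c_0$, if necessary, so that $r_\eta<c_1\rho$ and $|z|<c_1\rho$ on the neck. For a given small $\eta$, take the largest admissible $j$. Then $\rho\asymp\sqrt\eta$.

*Proof of (a).* Let $\Delta\subset\Sigma^{\rm out}$ be the disc bounded by $\Gamma$. Then $\mathcal G(\Delta)$ is the disc bounded by $\mathcal R^{-1}(\Gamma)$. Since $\mathcal R$ preserves each circle $|z|=\text{const}>r_\eta$, it maps $\mathcal G(\Delta)\cap\{|z|>r_\eta\}$ into $\Delta$.

Follow a point of the neck forward. While it is in the box, $|z|$ is constant. It therefore stays in the box forever, or enters $O_1$, or leaves through $\Delta$. In the last case it reaches the opposite box in $\mathcal G(\Delta)$, where the same three alternatives hold. By induction, unless and until it enters $O_1$ or its mirror image $O_3$, it has $|z|=O(\sqrt\eta)$ at every visit to a box.

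The functions $v$ and $\dot v$ vanish on the stable and unstable manifolds of the saddle, that is, on $\{z=0,\ XY=0\}$. In the box, therefore, $|v|+|\dot v|=O(|z|+|I_1|)=O(\sqrt\eta)$. The passage between the boxes takes bounded time, so by (2.1) the bound persists along it. The forward orbit thus lies in
$$\mathcal T=C_1\cup C_3\cup\{|v|+|\dot v|\le C\sqrt\eta\}.$$

Both $\mathcal T$ and the neck are invariant under reversal of the velocity. Hence the backward orbit also lies in $\mathcal T$. Every point of $B_1\setminus C_1$ is on an orbit through the neck, so $B_1\subset\mathcal T$. The other inclusions follow by symmetry.

The two tubes in (a) are disjoint for small $\eta$, because a common point would have $H=O(\eta)$. The closures of the four channels are pairwise disjoint. Finally, $|u|\ge1$ on $\overline{C_1\cup C_3}$ and $|v|\ge1$ on $\overline{C_2\cup C_4}$. So the two sets in (a) have disjoint closures. ∎

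*Proof of (d).* These initial conditions lie in no channel, and they satisfy $|u|+|\dot u|=|v|+|\dot v|$. If such a point belonged to one tube, it would belong to both, which is impossible. ∎

### 4.3 The basin boundaries

*Proof of (b).* Put $\mathcal W=W^s(L_1)\cup W^s(L_3)$. In the variable $z/r_\eta$, the map $\mathcal G$ converges to $A$ in $C^1$ as $\eta\to0$. The image of the unit circle under $A$ is an ellipse with semi-axes $\sqrt{1+\kappa^2}\pm\kappa$. Hence $\mathcal G(\{|z|=r_\eta\})$ crosses the circle $|z|=r_\eta$ transversally.

**Step 1: $\mathcal W\subset\partial B_1\cap\partial B_3$.** Flow a point of $W^s(L_1)$ into the interior of the box, where it has $X=0$. Perturb it within the energy surface to $X=t$, keeping $Y$ and $\arg z$ fixed.

For $t<0$, the perturbed point lies in $B_1$. For $t>0$, its orbit reaches $\Sigma^{\rm out}$ at a point $z(t)$. As $t\downarrow0$, we have $|z(t)|\to r_\eta$, and $\arg z(t)$ tends continuously to infinity. So $z(t)$ accumulates on the whole circle $|z|=r_\eta$.

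An open arc of this circle is mapped by $\mathcal G$ into $|z|<r_\eta$. Thus there are arbitrarily small $t>0$ for which the perturbed point lies in $B_3$. The same argument applies to $W^s(L_3)$.

**Step 2: orbits with finitely many zeros of $u$.** The set $\mathcal K=\overline{B_1\cup B_3}$ is invariant and lies in $\overline{\mathcal T}$. By (2.3), every zero of $u$ along an orbit in $\mathcal K$ is simple. We claim that a forward orbit in $\mathcal K$ with finitely many such zeros belongs to $B_1\cup B_3\cup\mathcal W$.

Suppose that $u>0$ eventually and that the orbit is not in $B_1$. Whenever $u>\sqrt{1+\eta}$, we then have $\dot u\le0$. Whenever $u\ge\sqrt{1+2\eta}$, equation (2.2) bounds $\ddot u$ below by a positive constant. So the orbit is bounded, and eventually $0<u\le\sqrt{1+2\eta}$.

By (a) and (2.2), $|v|+|\dot v|=O(\sqrt\eta)$ from then on. By (2.3), the orbit stays close to the heteroclinic cycle. Outside the box it follows a heteroclinic arc, either to $u=0$, which is excluded, or into the box.

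Once in the box, it cannot leave through $X=d$, since that leads to $u=0$. Nor can it leave through $X=-d$, since that leads into $O_1$. It therefore stays in the box and lies in $W^s(L_1)$. The case $u<0$ is symmetric, and the claim follows.

**Step 3: $\partial B_1\subset\overline{\mathcal W}$.** Suppose that a point of $\partial B_1$ has a connected open neighborhood $N$ disjoint from $\mathcal W$. After flowing slightly and shrinking $N$, we may assume that $u\neq0$ on $N$.

On $N\cap B_1$, the number of future zeros of $u$ is finite and locally constant, because the zeros are simple and $O_1$ is open and forward invariant. Let $N_n$ be a nonempty level set of this number. It is open.

A limit point of $N_n$ in $N$ has at most $n$ future zeros, since simple zeros persist. By Step 2 it lies in $B_1\cup B_3$. As $B_3$ is open and disjoint from $B_1$, it lies in $B_1$, and hence in $N_n$. So $N_n$ is also closed in $N$, and $N=N_n\subset B_1$. This is impossible, because the open set $B_1$ contains none of its boundary points.

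Steps 1 and 3, together with symmetry, give $\partial B_1=\partial B_3=\overline{\mathcal W}$.

**Step 4: dimension.** The transversal crossings and their mirror images form a transverse heteroclinic cycle between $L_1$ and $L_3$, as in [8]. So $L_1$ belongs to a horseshoe whose stable set lies in $\overline{W^s(L_1)}$. Locally, this stable set is bi-Lipschitz equivalent to the product of a two-dimensional disc and a Cantor set of positive Hausdorff dimension [20, Chs. 2 and 4]. Its dimension therefore exceeds $2$. ∎

### 4.4 The size of the escaping set

*Proof of (c).* The Liouville measure is $du\,dv\,d\psi$, where $\psi$ is the direction of the velocity. The measure of the well is bounded above and below by positive constants.

By (a) and symmetry, for the upper bound it suffices to estimate the tube $|v|+|\dot v|\le C\sqrt\eta$, $|u|\le1$. Choose a large constant $C'$. The part of the tube with $1-|u|\le C'\sqrt\eta$ has measure $O(\eta)$.

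On the rest of the tube, (2.3) shows that the speed is comparable to $1-|u|$. The admissible directions then have measure $O\big(\sqrt\eta/(1-|u|)\big)$. Integration over $u$ and $v$ gives $O(\eta\ln(1/\eta))$.

For the lower bound, consider the disc $|z|<r_\eta$ in $\Sigma^{\rm in}$. All its orbits escape, and the flux through it is $\pi r_\eta^2\asymp\eta$. Each of these orbits stays in the well until it reaches the neck, where $Y=O(\sqrt\eta)$. Since $Y$ starts at $d$ and $\dot Y=-\Lambda Y$, this takes at least a constant times $\ln(1/\eta)$. The Liouville measure swept out is flux times time, which gives the lower bound. ∎

## 5. Conclusions and discussion

We have determined how the four basins of escape fit together throughout an interval of energies $\frac14<h<\frac14+\eta_0$.

1. The basin boundaries are fractal, but they contain no Wada point. Four symmetric exits and a fractal boundary therefore do not imply the Wada property, contrary to the inference drawn in [7].
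2. Each basin has the same boundary as the opposite basin, and its closure does not meet the closures of the two adjacent basins. A particle that enters through one channel can leave only through that channel or the opposite one.
3. There is no total fractalization at the threshold. Inside the well, the basins and their boundaries contract onto the two diagonal heteroclinic cycles, and the escaping fraction is of order $\eta\ln(1/\eta)$. All orbits of the well outside the two tubes are trapped forever, whether they are regular or chaotic.
4. The $(x,h)$ and $(y,h)$ planes used in [7] to measure the uncertainty dimension contain no escaping orbit in this energy range. The dimension of the basin boundary on these sections therefore cannot tend to one as $h\to\frac14$.

We have not computed $\eta_0$, and the theorem makes no assertion about the Wada property at higher energies. The two small escaping islands reported in [7] on the $(x,\dot x)$ plane at $h=0.26$ are consistent with the tubes found here, but we have not proved that $\eta_0>0.01$. Finding the energy at which adjacent channels first communicate is the natural next problem.
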